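\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Capital distribution curves under arbitrary correlation]{Stability and shape of capital distribution curves in polynomial markets with arbitrary correlation}
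\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large equity markets in which volatility-stabilized dynamics are combined with multiplicative noise of arbitrary covariance. No symmetry, factor structure or convergence of the coefficients is assumed. Provided that every stock grows more slowly than the market, we prove that the log-log capital distribution curve of $N$ stocks stays within $O((\log N)^{3/4+\eps})$ of a deterministic curve. This holds from the largest stock down to the median one, for every initial state, and over long time intervals. The growth condition cannot be dropped. The deterministic curve is explicit: for equal growth rates it is proportional to the squared expected order statistics of the return vector. For homogeneous markets with diffuse correlation we determine exactly which curves can occur, and we show that a hierarchy of sectors bends the Pareto line into a concave curve.
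\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank the companies of an equity market by size and plot the logarithm of their market weights against the logarithm of their ranks. The result, the \emph{capital distribution curve}, is decreasing and concave. For the US market it has hardly changed since the 1920s, see \cite[Figure 5.1]{F02} and \cite[Figure 1]{CH}. This observation lies at the origin of \emph{stochastic portfolio theory}, and it raises two questions. Why does the curve stand still, when the stocks that form it are volatile and strongly correlated? And what determines its shape?

Two families of models have been used to approach these questions. For \emph{rank-based models} \cite{BFK}, large-market limits of the curve were obtained in \cite{CP,JR} and, with entry and exit of firms, in \cite{BS}. A single common Brownian motion was included in \cite{KS}. The second family consists of the \emph{volatility-stabilized markets} of Fernholz and Karatzas \cite{FK}, which are polynomial diffusions \cite{FL,C19}. Their weights were analyzed by Pal \cite{Pal} and their mean-field limit by Shkolnikov \cite{Sh}. Cuchiero and Huber \cite{CH} added a common noise and proved that the empirical measure of the capitalizations converges to the solution of a non-linear SPDE.

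The present paper starts from two features of \cite{CH}. First, the common noise there acts equally on all stocks and therefore cancels from the market weights. Richer correlation structures, such as sector blocks, are named in \cite{CH} as an open direction. Second, a limit theorem for the empirical measure describes the ranks $k$ that are proportional to $N$. On the axis $\log k/\log N$ these ranks collapse to a single point, so the curve itself is not captured.

We describe the curve for \emph{every} correlation structure. The $N$ capitalizations follow
\begin{equation}\label{eq:model}
\d X_i=(g_iX_i+b_i)\d t+\sqrt{a_iX_i}\d W^i+X_i\d M_i,\qquad b_i=\frac1N\sum_{j=1}^N\beta_{ij}X_j .
\end{equation}
Here $W$ is a standard Brownian motion in $\R^N$, and $M$ is an independent Brownian motion in $\R^N$ with an arbitrary covariance matrix $\Gamma$. For $a_i=\frac1N\sum_j\alpha_{ij}X_j$ this is a polynomial diffusion. The model of \cite{CH} is the case $g_i=0$, $\beta_{ij}=\beta$, $\alpha_{ij}=\alpha$ and $M_1=\dots=M_N$.

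The mechanism is easy to describe. Put $\gamma_i=g_i-\Gamma_{ii}/2$. Capital that flowed into stock $i$ a time $s$ ago has since been multiplied by $\exp(\gamma_is+M_i(t)-M_i(t-s))$. Suppose that the market has meanwhile grown by about $e^{\lambda s}$. On the logarithmic scale the best $s$ wins, so the relative size of stock $i$ is governed by the maximum of a Brownian motion with drift $\gamma_i-\lambda$. The order statistics of these maxima are Lipschitz functions of a Gaussian process. They concentrate, whatever the covariance is.

The main difficulty is to prove that the market does grow linearly over time windows of length $\log N$, uniformly in $N$ and in the initial state. No law of large numbers is available, because growth may be driven by a few factors or carried by a few stocks. We use two arguments in its place. For $a_i=0$ the total capitalization is the partition function of a directed polymer, and Brownian scaling shows that its expected logarithm is semi-convex in time. This turns a crude subadditive bound into a sharp bound on increments. The square-root noise is then controlled by discounting, at each time, the inflow into the single most valuable stock. The discount absorbs the entire It\^o correction, and an entropy bound shows that it costs little.

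Several ingredients are known. That multiplicative growth with an inflow produces Pareto tails is classical \cite{Du,Ga}. For $a_i=0$ and independent noise, \eqref{eq:model} is the model of Bouchaud and M\'ezard \cite{BM}. Its relation to directed polymers and random energy models is well established in the physics literature \cite{BM,GDB,Be}. The path expansion is that of the parabolic Anderson model \cite{CM}. Combining Brownian scaling with convexity is familiar from the Brownian polymer \cite{MO}. Our slope bound is in the spirit of the multiple-peaks results for Gaussian fields \cite{Ch,DEZ}, and the counting argument for sector hierarchies is the one for the generalized random energy model \cite{De,CCP}. To our knowledge, neither the stability of the curve under general correlation nor the description of its possible shapes has been established before.

\subsection{Notation}
\begin{itemize}
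\item We write $L=\log N$, $\bar X=\frac1N\sum_iX_i$, and $\mu_i=X_i/(N\bar X)$ for the market weights.
\item For $z\in\R^N$, the $k$th \emph{largest} coordinate is $z_{(k)}$. The map $z\mapsto z_{(k)}$ is monotone and $1$-Lipschitz for the supremum norm.
\item We set $\gamma_i=g_i-\Gamma_{ii}/2$ and $Y_i(t)=\gamma_it+M_i(t)$, where $M(0)=0$.
\item $\Phi(s,t)$ is the solution matrix of the linear equation obtained from \eqref{eq:model} by setting all $a_i=0$. For a probability vector $p$ we put $Z_p(t)=\sum_{i,j}\Phi_{ij}(0,t)p_j$.
\end{itemize}
The letters $C,c$ denote positive constants that depend only on the number $K$ in Assumption~\ref{A} and may change from line to line.

\subsection{Main results}
A \emph{solution} of \eqref{eq:model} is a continuous adapted process $X$ with values in $[0,\infty)^N$ and $X(0)\in(0,\infty)^N$, on any filtered probability space on which $(W,M)$ is an $(\F_t)$-Brownian motion. In the polynomial case a solution exists. Indeed, replace each $X_j$ by $X_j^+$ in the coefficients, apply Skorokhod's existence theorem, and note that the resulting process stays non-negative. Uniqueness will not be needed.

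The \emph{growth rate of the market} is the Lyapunov exponent
\begin{equation}\label{eq:lambda}
\lambda=\lim_{t\to\infty}\frac1t\,\E\log Z_p(t).
\end{equation}
By Lemma~\ref{lem:subadd} the limit exists and does not depend on $p$. All coefficients may depend on $N$, subject to the following bounds.

\begin{assumption}\label{A}
For a fixed constant $K\ge2$ and all $i,j$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $K^{-1}\le\beta_{ij}\le K$, $\ |g_i|\le K$ and $\Gamma_{ii}\le K$;
\item\label{A2} $a_i$ is progressively measurable and $0\le a_i\le(2-K^{-1})\,b_i$;
\item\label{A3} $r_i\coloneqq\lambda-\gamma_i\ge K^{-1}$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition \ref{A2} is the strict form of the condition $\beta\ge\alpha/2$ in \cite{CH}. It also allows $a_i$ to depend on the ranks. Condition \ref{A3} says that no stock would keep up with the market without the inflow $b_i$. By Lemma~\ref{lem:lambda},
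\[
\lambda\ge\frac1N\sum_i\gamma_i+\min_{i,j}\beta_{ij},
\]
so \ref{A3} is automatic when all $\gamma_i$ are equal. Nothing is assumed about $\Gamma$ beyond the bound on its diagonal.
\end{remark}

\begin{definition}\label{def:Psi}
Let $V_i(s)=M_i(s)-r_is$ and $R_i=\sup_{s\ge0}V_i(s)$. The \emph{equilibrium curve} is
\[
\Psi(k)=\E\big[R_{(k)}\big],\qquad k=1,\dots,N.
\]
\end{definition}

The curve $\Psi$ is deterministic and does not depend on the $a_i$. It depends on the $\beta_{ij}$ only through the number $\lambda$. Its height is at most of order $L$, and it is of that order in the examples of Theorem~\ref{thm:shape}. Our main result is that the capital distribution curve follows it.

\begin{theorem}[Stability]\label{thm:main}
Let Assumption~\ref{A} hold and let $0<\eps<1/4$. There is $N_0=N_0(K,\eps)$ such that for all $N\ge N_0$, every solution of \eqref{eq:model} and every $t_0\ge L^{3/2}$,
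\[
\Prob\Big(\sup_{t_0\le t\le t_0+\exp(L^{\eps})}\ \max_{1\le k\le N/2}\big|\log\big(N\mu_{(k)}(t)\big)-\Psi(k)\big|\le CL^{3/4+\eps}\Big)\ge1-\exp(-L^{\eps}).
\]
If \ref{A3} is omitted, the conclusion can fail for every deterministic choice of $\Psi$.
\end{theorem}

\begin{proof}
The estimate is proved in Section~\ref{sec:ranked}, using Proposition~\ref{prop:growth}. The last statement is Proposition~\ref{prop:fail}.
\end{proof}

The bound is uniform in $t_0$ and in the initial state, so it applies in particular to any stationary regime of the weights. The next theorem computes the curve from the cross-section of returns.

\begin{theorem}[Formula for the curve]\label{thm:formula}
Under \ref{A1} and \ref{A3}, for large $N$ and all $k\le N$,
\[
0\le\Psi(k)-\sup_{s\ge0}\E\big[V(s)_{(k)}\big]\le C\sqrt{L\log L}.
\]
In particular, if $\gamma_i=\gamma$ for all $i$ and $m_k=\E[M(1)_{(k)}]$, then
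\begin{equation}\label{eq:square}
\Psi(k)=\frac{(m_k^+)^2}{4(\lambda-\gamma)}+O\big(\sqrt{L\log L}\big).
\end{equation}
\end{theorem}

To discuss shapes, we rescale both axes and put
\[
\psi_N(\theta)=\frac{\Psi(\lceil N^\theta\rceil)}{L},\quad\theta\in[0,1],\qquad\qquad\rho=\rho_N=\max_i\frac{\Gamma_{ii}}{2r_i}.
\]
By Theorem~\ref{thm:main}, the stock of rank $N^\theta$ has weight $N^{\psi_N(\theta)-1+o(1)}$ for $\theta<1$. Let $\mathcal C(\rho)$ be the set of non-increasing $\rho$-Lipschitz functions $\psi$ on $[0,1]$ with $\psi(1)=0$.

We call a sequence of markets \emph{homogeneous with diffuse correlation} if, for fixed $\beta,\sigma>0$,
\begin{equation}\label{eq:hom}
g_i=0,\qquad\beta_{ij}=\beta,\qquad\Gamma_{ii}=\sigma^2,\qquad\delta_N\coloneqq\frac1{N^2}\sum_{i,j}|\Gamma_{ij}|\to0.
\end{equation}
A factor common to all stocks may be added to $M$, since it does not affect the weights.

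\begin{theorem}[Possible shapes]\label{thm:shape}\leavevmode
\begin{enumerate}[label=\normalfont(\Roman*)]
\item Under \ref{A1} and \ref{A3}, every subsequence of $(\psi_N)$ has a uniformly convergent subsequence. Each limit $\psi$ lies in $\mathcal C(\limsup_N\rho_N)$ and obeys the Zipf bound $\psi(\theta)\le1-\theta$.
\item The set of all limit curves of markets satisfying \eqref{eq:hom} is exactly $\mathcal C(\rho_*)$, where
\[
\rho_*=\frac{\sigma^2}{\sigma^2+2\beta}.
\]
Every element of $\mathcal C(\rho_*)$ is attained with block-diagonal matrices $\Gamma$.
\item Let $g_i=0$ and $\beta_{ij}=\beta$. Let $N=n_1\cdots n_d$ with $\log n_l/L\to\nu_l>0$, and label the stocks by $i=(i_1,\dots,i_d)$, $1\le i_l\le n_l$. Let $M_i=\sum_{l}\sigma_lB^{(i_1,\dots,i_l)}$ with independent standard Brownian motions, $\sigma_l\ge0$ and $\sum_l\sigma_l^2=\sigma^2>0$. Then $\psi_N$ converges uniformly to the concave function
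\begin{equation}\label{eq:grem}
\psi(\theta)=\frac1{\sigma^2+2\beta}\max_{s\in\Delta(\theta)}\Big(\sum_{l=1}^d\sigma_l\sqrt{s_l}\Big)^2 .
\end{equation}
Here $\Delta(\theta)$ is the set of $s\in[0,\infty)^d$ with $s_1+\dots+s_d\le1-\theta$ and $s_1+\dots+s_l\le\nu_1+\dots+\nu_l$ for all $l$.
\end{enumerate}
\end{theorem}

Thus, in the homogeneous setting, independent stocks give the Pareto line of slope $-\rho_*$. Diffuse correlation can flatten this line in an arbitrary way, but it can never steepen it. Nested sectors flatten it at the top, which is the qualitative shape seen in the data.

\begin{remark}
The results concern the leading order on log-log axes, and we do not claim that the exponent $3/4$ is optimal. They do not cover the smaller half of the stocks, the borderline case $\beta=\alpha/2$ of \cite{CH}, or sparse inflow matrices $(\beta_{ij})$.
\end{remark}

\subsection{Structure of the paper}
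Section~\ref{sec:growth} proves that the total capitalization grows linearly on the logarithmic scale. Section~\ref{sec:ranked} deduces the estimate in Theorem~\ref{thm:main}. Section~\ref{sec:shape} proves Theorems~\ref{thm:formula} and~\ref{thm:shape}. Section~\ref{sec:examples} contains examples, including the one which shows that \ref{A3} is needed. Two auxiliary lemmas are proved in the Appendix.

\section{Growth of the market / First part of the proof of Theorem \ref{thm:main}}\label{sec:growth}

In this section only \ref{A1} and \ref{A2} are used. Here and in the next section, $N$ is large in terms of $K$ and $\eps$, and we fix
\[
T=L^{3/2},\qquad D=L^{3/4+\eps},\qquad A=6K^3,\qquad T_0=T-AL,\qquad q=\frac1{4K},\qquad\kappa=2-\frac1K.
\]
Note that $T_0\ge T/2$ and
\begin{equation}\label{eq:q}
\tfrac12\kappa(1+q)=(1-2q)(1+q)\le1-q.
\end{equation}

\subsection{The linear market as a directed polymer}
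By It\^o's formula, $x_i=e^{-Y_i}X_i$ satisfies
\begin{equation}\label{eq:x}
\d x_i=e^{-Y_i}b_i\d t+e^{-Y_i}\sqrt{a_iX_i}\d W^i.
\end{equation}
For $a_i=0$ this is a linear ordinary differential equation, and Picard iteration gives
\begin{equation}\label{eq:series}
\Phi_{ij}(s,t)=\sum_{n\ge0}\frac1{N^n}\sum_{j=i_0,\dots,i_n=i}\ \int\limits_{s<s_1<\dots<s_n<t}\ \prod_{m=1}^n\beta_{i_mi_{m-1}}\prod_{m=0}^ne^{Y_{i_m}(s_{m+1})-Y_{i_m}(s_m)}\d s_1\cdots\d s_n,
\end{equation}
with $s_0=s$ and $s_{n+1}=t$.

Let $\xi$ be an auxiliary process on $\{1,\dots,N\}$ with initial law $p$. At the times of a rate one Poisson process $(n_t)$ it jumps to an independent uniform site, possibly the current one. We write $\bE$ for the expectation over $\xi$ alone. Then \eqref{eq:series} reads
\begin{equation}\label{eq:FK}
Z_p(t)=e^t\,\bE\big[e^{H_t}\big],\qquad H_t=G_t+h_t+\chi_t,
\end{equation}
where
\[
G_t=\int_0^t\d M_{\xi_s}(s),\qquad h_t=\int_0^t\gamma_{\xi_s}\d s,\qquad\chi_t=\sum_{\text{jump times }s\le t}\log\beta_{\xi_s\xi_{s-}}.
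\]
The Gibbs average is $\langle U\rangle=\bE[Ue^{H_t}]/\bE[e^{H_t}]$.

For a fixed path $\xi$, the variable $G_t$ is centered Gaussian with variance at most $Kt$. Moreover $|h_t|\le2Kt$ and $|\chi_t|\le n_t\log K$. Hence
\begin{equation}\label{eq:annealed}
\E\,\bE\exp\big(4(|G_t|+|h_t|+|\chi_t|+n_t)\big)\le2e^{Ct},\qquad\qquad\E\log\bE\big[e^{H_t}\big]\ge\E\,\bE[H_t]\ge-Ct.
\end{equation}
Put $f_p(t)=\E\log Z_p(t)$.

\begin{lemma}\label{lem:subadd}
The limit \eqref{eq:lambda} exists, it does not depend on $p$, and $|\lambda|\le C$. For all $p$ and $t\ge0$,
\[
|f_p(t)-\lambda t|\le CL.
\]
\end{lemma}

\begin{proof}
Let $\overline f(t)$ and $\underline f(t)$ be the expected logarithms of the largest and the smallest column sum of $\Phi(0,t)$. Then $\underline f\le f_p\le\overline f$. We have $\Phi(0,t+s)=\Phi(t,t+s)\Phi(0,t)$, and $\Phi(t,t+s)$ has the law of $\Phi(0,s)$. So $\overline f$ is subadditive and $\underline f$ is superadditive. By \eqref{eq:annealed}, $-Ct\le\overline f(t)\le L+C(1+t)$. Hence $\lambda=\lim\overline f(t)/t$ exists, $|\lambda|\le C$, and $\underline f(t)\le\lambda t\le\overline f(t)$. It remains to show that $\overline f-\underline f\le CL$.

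Let $\omega=\max_i\sup_{s\le1}|Y_i(s)|$. A union bound gives $\E\omega\le C\sqrt L$. For $t\le1$, the term $n=0$ in \eqref{eq:series} shows $\underline f(t)\ge-\E\omega$, which is enough. For $t\ge1$, the factorization $\Phi(0,t)=\Phi(1,t)\Phi(0,1)$ bounds the ratio of any two column sums by
\[
\frac{\max_{i,j}\Phi_{ij}(0,1)}{\min_{i,j}\Phi_{ij}(0,1)}.
\]
The numerator has expectation at most $CN$ by \eqref{eq:annealed}. The denominator is at least $e^{-3\omega}/(KN)$, by the term $n=1$ in \eqref{eq:series}. The claim follows.
\end{proof}

\subsection{Semi-convexity in time}
The error in Lemma~\ref{lem:subadd} is as large as the curve that we want to describe. We now show that the \emph{increments} of $f_p$ satisfy a better bound.

\begin{proposition}\label{prop:increments}
For all $p$ and all $t,t'\in[T/2,2T]$ with $|t-t'|\le2AL$,
\[
|f_p(t')-f_p(t)-\lambda(t'-t)|\le CL^{3/4}.
\]
\end{proposition}

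\begin{proof}
Write $f=f_p$. Let $t\ge1$, $|s|\le t/2$ and $\eta=s/t$. In the series for $Z_p(t+s)$, substitute $s_m=(1+\eta)s_m'$ and use Brownian scaling. This shows that $Z_p(t+s)$ has the same law as $e^t\,\bE[e^{H_t+U}]$, where
\[
U=\big(\sqrt{1+\eta}-1\big)G_t+\eta h_t+n_t\log(1+\eta).
\]
By Jensen's inequality,
\[
f(t+s)-f(t)=\E\log\langle e^U\rangle\ge\E\langle U\rangle.
\]
Jensen's inequality and \eqref{eq:annealed} also give
\[
\E\langle|G_t|+n_t\rangle\le\E\log\bE\big[e^{H_t+|G_t|+n_t}\big]-\E\log\bE\big[e^{H_t}\big]\le Ct.
\]
Expand $U$ in $\eta$ and put $\pi(t)=t^{-1}\E\langle\frac12G_t+h_t+n_t\rangle$. We obtain
\begin{equation}\label{eq:semiconvex}
f(t+s)\ge f(t)+\pi(t)s-\frac{Cs^2}{t},\qquad|s|\le t/2.
\end{equation}

Now let $t\in[T/2,2T]$ and take $s=\pm\sqrt{Lt}$, which is admissible for large $N$. By \eqref{eq:semiconvex} and Lemma~\ref{lem:subadd}, $(\pi(t)-\lambda)s\le CL$ for both signs. Therefore
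\[
|\pi(t)-\lambda|\le C\sqrt{L/t}\le CL^{-1/4}.
\]
Inserting this in \eqref{eq:semiconvex} with $s=t'-t$ gives $f(t')-f(t)-\lambda(t'-t)\ge-CL^{3/4}$. Exchanging $t$ and $t'$ gives the opposite bound.
\end{proof}

\subsection{The effect of the square-root noise}
Let $\cH_t=\F_t\vee\sigma(M(s):s\ge0)$. The increments of $W$ and of $M$ after time $t$ are independent of each other and jointly independent of $\F_t$. Hence $W$ is an $(\cH_t)$-Brownian motion, and \eqref{eq:x} holds in this filtration, in which $Y$ is known at time $0$. By \ref{A2}, the martingale part of $x_i$ has quadratic variation at most $\kappa x_i\,e^{-Y_i}b_i\d t$. So Lemma~\ref{lem:sqrt} applies to $x_i$. In particular, all $X_i$ stay positive.

From now until the end of Section~\ref{sec:ranked} we condition on $\F_0$ and treat $X(0)$ as deterministic. All bounds are uniform in $X(0)$. By scaling we may assume $\bar X(0)=1$. We write $Z=Z_{\mu(0)}$ and $f=f_{\mu(0)}$.

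\begin{proposition}\label{prop:compare}
For $0<t\le2T$ and $z\ge0$,
\[
\Prob\big(|\log\bar X(t)-\log Z(t)|\ge CL^{1/2}+z\big)\le2e^{-qz}+e^{-T}.
\]
\end{proposition}

\begin{proof}
For $\vartheta\in[0,1)$, solve on $[0,t]$ the backward equation
\begin{equation}\label{eq:dual}
\dot y_j=-\frac{e^{Y_j}}N\Big(\sum_i\beta_{ij}v_i-\vartheta\max_i\beta_{ij}v_i\Big),\qquad v_i=e^{-Y_i}y_i,\qquad y_j(t)=\frac{e^{Y_j(t)}}N.
\end{equation}
The right-hand side is Lipschitz in $y$, so there is a unique solution, and it is $\cH_0$-measurable. It is positive, since the bracket is non-negative whenever $v\ge0$. Put
\[
\Xi=\sum_iy_ix_i=\sum_iv_iX_i,\qquad Q=\frac1N\sum_jX_j\max_i\beta_{ij}v_i.
\]
Then $\Xi(t)=\bar X(t)$. By \eqref{eq:x} and \eqref{eq:dual},
\[
\d\Xi=\vartheta Q\d u+\sum_iv_i\sqrt{a_iX_i}\d W^i.
\]
Since $v_ib_i\le Q$ for every $i$, condition \ref{A2} gives
\begin{equation}\label{eq:QV}
\sum_iv_i^2a_iX_i\le\kappa\sum_i(v_iX_i)(v_ib_i)\le\kappa\,\Xi\,Q.
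\end{equation}

\emph{Upper bound.} For $\vartheta=0$, equation \eqref{eq:dual} is the adjoint of the linear equation. So $\Xi$ is a positive local martingale with $\Xi(0)=Z(t)$. Hence $\Prob(\bar X(t)\ge e^zZ(t))\le e^{-z}$.

\emph{Lower bound.} Take $\vartheta=1-q$. By \eqref{eq:QV} and \eqref{eq:q}, the drift of $\Xi^{-q}$ is at most
\[
q\,\Xi^{-q-1}Q\big(-(1-q)+\tfrac12\kappa(1+q)\big)\le0.
\]
So $\Xi^{-q}$ is a supermartingale, and
\begin{equation}\label{eq:lowerXi}
\Prob\big(\bar X(t)\le e^{-z}\,\Xi(0)\big)\le e^{-qz}.
\end{equation}

It remains to compare $\Xi(0)$ with $Z(t)$. Let $i^*(u,j)$ be the smallest index that maximizes $\beta_{ij}v_i(u)$. Then \eqref{eq:dual} is the adjoint of the linear equation in which $\beta_{ij}$ is multiplied by $q$ at those times $u$ where $i=i^*(u,j)$. The expansion \eqref{eq:series}, with these time-dependent coefficients, gives
\[
\Xi(0)=e^t\,\bE\big[e^{H_t}q^{n^*}\big]=Z(t)\,\langle q^{n^*}\rangle\ge Z(t)\,q^{\langle n^*\rangle}.
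\]
Here $n^*$ is the number of jump times $u\le t$ with $\xi_u=i^*(u,\xi_{u-})$.

The function $i^*$ depends on $M$ but not on $\xi$. So under $\bE$ each jump is counted in $n^*$ with probability $1/N$, independently of the others and of the jump times. Thus $\bE[N^{n^*}]\le e^t$. By the Jensen and Cauchy--Schwarz inequalities,
\[
L\langle n^*\rangle\le2\log\langle N^{n^*/2}\rangle\le t+\log\Theta,\qquad\Theta\coloneqq\frac{\bE[e^{2H_t}]}{\bE[e^{H_t}]^2}.
\]
The same two inequalities and \eqref{eq:annealed} yield
\[
\E\Theta\le\big(\E\,\bE[e^{4H_t}]\big)^{1/2}\big(\E\,\bE[e^{-4H_t}]\big)^{1/2}\le2e^{Ct}.
\]
Therefore $\langle n^*\rangle\le CT/L=CL^{1/2}$ with probability at least $1-e^{-T}$. Together with \eqref{eq:lowerXi}, this proves the lower bound.
\end{proof}

\begin{proposition}\label{prop:growth}
With probability at least $1-\exp(-cL^{2\eps})$,
\begin{equation}\label{eq:growth}
\big|\log\bar X(u')-\log\bar X(u)-\lambda(u'-u)\big|\le CD\qquad\text{for all }u,u'\in[T_0,T+1].
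\end{equation}
\end{proposition}

\begin{proof}
Consider the $O(L)$ grid times $t\in(T_0+\mathbb N_0)\cap[T_0,T+1]$. At each of them, Lemma~\ref{lem:gauss} gives
\[
\Prob\big(|\log Z(t)-f(t)|\ge D\big)\le2e^{-D^2/(4KT)}=2e^{-L^{2\eps}/(4K)}.
\]
Combine this with Proposition~\ref{prop:compare} for $z=D$ and with Proposition~\ref{prop:increments}. We obtain \eqref{eq:growth} for all pairs of grid times, with the stated probability.

By It\^o's formula, $\log\bar X$ has quadratic variation rate
\[
\mu^\top\Gamma\mu+\frac{\sum_ia_iX_i}{(N\bar X)^2}\le3K,
\]
and its drift is bounded by $C$. Its oscillation over a given unit interval therefore exceeds $D$ with probability at most $Ce^{-cD^2}$. This extends the bound to all $u,u'$.
\end{proof}

\section{The ranked weights / Second part of the proof of Theorem \ref{thm:main}}\label{sec:ranked}

From here on \ref{A3} is in force. Thus $K^{-1}\le r_i\le C$ and $\rho\le K^2/2$.

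\subsection{Running maxima}
Each $R_i$ is exponentially distributed with mean $\Gamma_{ii}/(2r_i)\le\rho$. Define the truncated maxima $R_i^A=\max_{0\le s\le AL}V_i(s)$.

\begin{lemma}\label{lem:R}
For large $N$ the following statements hold.
\begin{enumerate}[label=\normalfont(\Roman*)]
\item $\Prob\big(\max_iV_i(AL)>-L\big)\le1/N$ and $\E\max_i(R_i-R_i^A)\le1$.
\item $\Prob\big(|R^A_{(k)}-\Psi(k)|\ge z+1\big)\le2e^{-z^2/(2KAL)}$ and $\E|R_{(k)}-\Psi(k)|\le C\sqrt L$.
\item For $1\le k\le k'\le N$,
\[
0\le\Psi(k)-\Psi(k')\le\rho\log\frac{k'}k+C\sqrt L,\qquad\qquad0\le\Psi(k)\le\rho\Big(1+\log\frac Nk\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(I) With $\zeta=K^{-2}$, the process $e^{\zeta V_i(s)}$ is a supermartingale with mean at most $e^{-s/(2K^3)}$. At $s=AL$ this mean is at most $N^{-3}$. Hence
\[
\Prob\big(V_i(AL)>-L\big)\le N^{-2},\qquad\Prob\Big(\sup_{s\ge AL}V_i(s)\ge z\Big)\le N^{-3}e^{-\zeta z}.
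\]
Since $R_i-R_i^A\le\sup_{s\ge AL}V_i(s)^+$, both claims follow by summing over $i$.

(II) This follows from (I) and Lemma~\ref{lem:gauss}.

(III) We may assume $\rho>0$. Markov's inequality for the number of $i$ with $R_i\ge z$ gives $\Prob(R_{(k)}\ge z)\le(N/k)e^{-z/\rho}$. Integration yields the second bound.

For the first bound, fix $x,y>0$ and let $\tau_i$ be the time at which $V_i$ first reaches $x$. Order the stocks by $\tau_i$, breaking ties by the index. Let $E_i$ be the event that $\tau_i<\infty$ and that $i$ is among the first $k'$ stocks in this order. Then $E_i$ is determined by the path of $M$ up to $\tau_i$, and $\sum_i\one_{E_i}\le k'$. By the strong Markov property,
\[
\E\sum_i\one_{E_i}\one_{\{R_i\ge x+y\}}\le e^{-y/\rho}\sum_i\Prob(E_i)\le k'e^{-y/\rho}.
\]
If $R_{(k')}<x$, then $E_i$ occurs for every stock that reaches $x$. If in addition $R_{(k)}\ge x+y$, the sum on the left is at least $k$. Consequently
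\begin{equation}\label{eq:valleys}
\Prob\big(R_{(k')}<x,\ R_{(k)}\ge x+y\big)\le\frac{k'}k\,e^{-y/\rho}.
\end{equation}
Choose $x=\Psi(k')+C_0\sqrt L$ and $x+y=\Psi(k)-C_0\sqrt L$. If $y\le0$, there is nothing to prove. Otherwise, by (II), the left-hand side of \eqref{eq:valleys} is at least $1/2$ when $C_0$ is large. Hence $y\le\rho\log(2k'/k)$.
\end{proof}

\subsection{The size of an individual stock}
Reverse time at $T$ and put
\[
\widehat V_i(s)=M_i(T)-M_i(T-s)-r_is\quad(0\le s\le AL),\qquad\widehat R_i=\max_{0\le s\le AL}\widehat V_i(s).
\]
The process $\widehat V$ has the law of $V$ on $[0,AL]$. So $\widehat R$ has the law of $R^A$.

\begin{proposition}\label{prop:individual}
There are events $B_1,\dots,B_N$ with $\Prob(B_i\mid\cH_{T_0})\le e^{-qD}$, and an event of probability at least $1-\exp(-cL^{2\eps})$, on which the following holds for all $i$ and all $t\in[T,T+1]$:
\[
\log\big(N\mu_i(t)\big)\le\widehat R_i+CD,\qquad\text{and}\qquad\log\big(N\mu_i(t)\big)\ge\widehat R_i-CD\quad\text{unless }B_i\text{ occurs}.
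\]
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the event on which
\begin{itemize}
\item \eqref{eq:growth} holds;
\item $\max_i\widehat V_i(AL)\le-L$;
\item every $M_i$ oscillates by at most $D$ on every subinterval of $[T_0,T+1]$ of length one.
\end{itemize}
The last condition fails with probability at most $CNLe^{-cD^2}$, and $D^2\ge L^{3/2}$. By Proposition~\ref{prop:growth} and Lemma~\ref{lem:R}(I), $\Prob(\mathcal G)\ge1-\exp(-cL^{2\eps})$.

Define
\[
\hat x_i(t)=x_i(T_0)+\int_{T_0}^te^{-Y_i(u)}b_i(u)\d u,\qquad\Lambda_i=\bar X(T_0)\exp\big(\lambda AL-Y_i(T)+\widehat R_i\big).
\]
The variable $\Lambda_i$ is $\cH_{T_0}$-measurable. We claim that on $\mathcal G$
\begin{equation}\label{eq:xhat}
e^{-C_1D}\Lambda_i\le\hat x_i(t)\le e^{C_1D}\Lambda_i\qquad\text{for all }i\text{ and }t\in[T,T+1],
\end{equation}
with $C_1=C_1(K)$.

Indeed, $K^{-1}\bar X\le b_i\le K\bar X$. So by \eqref{eq:growth}, $b_i(u)$ equals $\bar X(T_0)e^{\lambda(u-T_0)}$ up to a factor $e^{\pm CD}$. For $u\in[T_0,T]$ we have
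\[
\bar X(T_0)\,e^{\lambda(u-T_0)-Y_i(u)}=\Lambda_i\exp\big(\widehat V_i(T-u)-\widehat R_i\big).
\]
The last exponential is at most $1$, and it is at least $e^{-CD}$ on an interval of length one. Hence the integral over $[T_0,T]$ in the definition of $\hat x_i$ equals $\Lambda_i$ up to a factor $e^{\pm CD}$. Since $\widehat R_i\ge0$, the integral over $[T,t]$ is at most $e^{CD}\Lambda_i$. Finally, $X_i\le N\bar X$ gives
\[
x_i(T_0)\le N\Lambda_i\exp\big(\widehat V_i(AL)-\widehat R_i\big)\le\Lambda_i.
\]
This proves \eqref{eq:xhat}.

Now apply Lemma~\ref{lem:sqrt} to $x_i$, starting at time $T_0$. Use part (I) with $\Lambda=e^{C_1D}\Lambda_i$ and $z=L^2$, and take a union bound over $i$. On $\mathcal G$, outside an event of probability $2Ne^{1-L^2}$, we get $x_i(t)\le e^{CD}\Lambda_i$ for all $i$ and $t\in[T,T+1]$. Let $B_i$ be the event in part (II) with $\Lambda=e^{-C_1D}\Lambda_i$ and $z=D$. On $\mathcal G\setminus B_i$ we get $x_i(t)\ge e^{-CD}\Lambda_i$ for $t\in[T,T+1]$.

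To conclude, write
\[
N\mu_i(t)=\frac{e^{Y_i(t)}x_i(t)}{\bar X(t)}=e^{\widehat R_i}\cdot\frac{x_i(t)}{\Lambda_i}\cdot e^{Y_i(t)-Y_i(T)}\cdot\frac{\bar X(T_0)e^{\lambda AL}}{\bar X(t)}.
\]
On $\mathcal G$ the last two factors lie between $e^{-CD}$ and $e^{CD}$.
\end{proof}

\subsection{Proof of the estimate in Theorem \ref{thm:main}}
Let $\mathcal D$ consist of $N$ and the powers of two that are at most $N$. It has $O(L)$ elements. For $m\in\mathcal D$, let $I_m$ be the set of the $m$ indices with the largest values $\widehat R_i$, with ties broken by the index. This set is $\cH_0$-measurable. By Markov's inequality, the probability that $B_i$ occurs for more than half of the $i\in I_m$ is at most $2e^{-qD}$. By Lemma~\ref{lem:R}(II),
\[
\Prob\big(|\widehat R_{(m)}-\Psi(m)|\ge D+1\big)\le2e^{-cL^{1/2}}.
\]
We discard these events for all $m\in\mathcal D$, together with the exceptional event of Proposition~\ref{prop:individual}. Their total probability is at most $\exp(-cL^{2\eps})$.

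Given $k\le N/2$, choose $k_-,k_+\in\mathcal D$ with $k/2\le k_-\le k$ and $2k\le k_+\le4k$. At least $k$ indices in $I_{k_+}$ satisfy the lower bound of Proposition~\ref{prop:individual}, and all indices satisfy the upper bound. Thus, for $t\in[T,T+1]$,
\[
\Psi(k_+)-CD\le\log\big(N\mu_{(k)}(t)\big)\le\Psi(k_-)+CD.
\]
By Lemma~\ref{lem:R}(III), both $\Psi(k_-)$ and $\Psi(k_+)$ are within $C\sqrt L$ of $\Psi(k)$. This proves the estimate on $[T,T+1]$, with failure probability at most $\exp(-cL^{2\eps})$, uniformly in the initial state.

For any $t\ge T$, the process $X(t-T+\cdot)$ is again a solution, with the shifted filtration and noise. So the same bound holds on $[t,t+1]$. The interval $[t_0,t_0+\exp(L^\eps)]$ is covered by at most $\exp(L^\eps)+1$ such windows. A union bound completes the proof. \qed

\section{The shape of the curve / Proofs of Theorems \ref{thm:formula} and \ref{thm:shape}}\label{sec:shape}

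\subsection{Proof of Theorem \ref{thm:formula}}
The lower bound is immediate from $R_i\ge V_i(s)$.

For the upper bound, let $\bar n=\lceil AL\rceil+1$ and $k'=k\bar n$. If $k'>N$, then $\Psi(k)\le C\log L$ by Lemma~\ref{lem:R}(III). The supremum in the theorem is non-negative, so we are done in this case.

Let $k'\le N$ and put
\[
\omega=\max_i\max_{0\le n<\bar n}\sup_{0\le s\le1}|V_i(n+s)-V_i(n)|.
\]
Then $\E\omega\le C\sqrt L$. At least $k'$ stocks satisfy $V_i(n)\ge R^A_{(k')}-\omega$ for some integer $n\in[0,\bar n)$. At least $k$ of them do so for the same $n$. Hence
\[
R^A_{(k')}\le\max_{0\le n<\bar n}V(n)_{(k)}+\omega.
\]
By Lemma~\ref{lem:gauss}, each $V(n)_{(k)}$ has Gaussian tails around its mean, with variance parameter at most $CL$. Therefore
\[
\E R^A_{(k')}\le\max_{0\le n<\bar n}\E\big[V(n)_{(k)}\big]+C\sqrt{L\log L}.
\]
By Lemma~\ref{lem:R}(I) and (III), $\Psi(k)\le\E R^A_{(k')}+C\sqrt L$. This proves the first statement.

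If all $\gamma_i$ equal $\gamma$, then $\E[V(s)_{(k)}]=\sqrt s\,m_k-(\lambda-\gamma)s$. Maximizing over $s$ gives \eqref{eq:square}. \qed

\subsection{The growth rate}

\begin{lemma}\label{lem:lambda}
Under \ref{A1}, $\lambda\ge\frac1N\sum_i\gamma_i+\min_{i,j}\beta_{ij}$. Under \eqref{eq:hom}, $\lambda\to\beta$ and hence $\rho_N\to\rho_*$.
\end{lemma}

\begin{proof}
Let $\mathrm u$ be the uniform probability vector and $\beta_-=\min_{i,j}\beta_{ij}$. Let $\bE'$ refer to the walk $\xi$ with initial law $\mathrm u$ and jump rate $\beta_-$. By \eqref{eq:series},
\begin{equation}\label{eq:FKprime}
Z_{\mathrm u}(t)\ge e^{\beta_-t}\,\bE'\big[e^{G_t+h_t}\big],
\end{equation}
with equality if all $\beta_{ij}$ are equal. Each $\xi_s$ is uniform, so Jensen's inequality gives the first claim.

Next we show that
\begin{equation}\label{eq:finitevol}
(t+1)\lambda\ge f_{\mathrm u}(t)-C\qquad\text{for all }t>0.
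\end{equation}
Let $w_l$ be the $l$th column sum of $\Phi(1,t+1)$ and let $\bar w=\frac1N\sum_lw_l$. Then $\bar w$ has the law of $Z_{\mathrm u}(t)$. Keeping only the term $n=1$ in $\Phi(0,1)$, we find for any $p$ that
\[
Z_p(t+1)\ge\frac{\bar w}K\sum_{l,j}\frac{w_l}{N\bar w}\,p_j\int_0^1e^{Y_j(s)+Y_l(1)-Y_l(s)}\d s.
\]
The probability weights $w_l/(N\bar w)$ are independent of $Y$ on $[0,1]$. Jensen's inequality therefore gives $f_p(t+1)\ge f_{\mathrm u}(t)-C$. This holds for every $p$, and the flow has independent increments. By iteration, $f_p(n(t+1))\ge n(f_{\mathrm u}(t)-C)$. Letting $n\to\infty$ proves \eqref{eq:finitevol}.

Now assume \eqref{eq:hom} and fix $t$. By \eqref{eq:FKprime}, the variable
\[
\widetilde Z=e^{-\beta t}Z_{\mathrm u}(t)=\bE'\big[e^{G_t-\sigma^2t/2}\big]
\]
has mean one. Hence $f_{\mathrm u}(t)\le\beta t$ and $\lambda\le\beta$. With two independent walks $\xi,\xi'$,
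\[
\E\widetilde Z^2=(\bE'\otimes\bE')\exp\Big(\int_0^t\Gamma_{\xi_s\xi'_s}\d s\Big)\le1+te^{Kt}\delta_N.
\]
Moreover $\E\widetilde Z^{-2}\le e^{Ct}$ by Jensen's inequality. Since $|\log z|\le|z-1|\max(1,1/z)$, it follows that $f_{\mathrm u}(t)\to\beta t$ as $N\to\infty$. By \eqref{eq:finitevol}, $\liminf_N\lambda\ge(\beta t-C)/(t+1)$. Letting $t\to\infty$ gives $\lambda\to\beta$. Finally, $r_i=\lambda+\sigma^2/2$, so $\rho_N\to\rho_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape} (I) and (II)}
By Lemma~\ref{lem:R}(III), for $\theta\le\theta'$,
\[
0\le\psi_N(\theta)-\psi_N(\theta')\le\rho_N(\theta'-\theta)+CL^{-1/2},\qquad0\le\psi_N(1)\le C/L.
\]
This gives the compactness and the description of the limits in (I). It also shows that pointwise convergence of $\psi_N$ on $[0,1)$ implies uniform convergence. The Zipf bound follows from Theorem~\ref{thm:main}, applied with $a_i=0$, and from $\mu_{(k)}\le1/k$.

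By (I) and Lemma~\ref{lem:lambda}, all limits under \eqref{eq:hom} lie in $\mathcal C(\rho_*)$. Conversely, let $\psi\in\mathcal C(\rho_*)$. Put $J=\lceil L\rceil$ and $\theta_j=j/J$ for $0\le j<J$. We build the market from sectors. All stocks in a sector share one Brownian motion of variance $\sigma^2$, and different sectors are independent. \emph{Group} $j$ consists of
\[
\Big\lceil\frac{N^{\psi(\theta_j)/\rho_*}}{8J}\Big\rceil\quad\text{sectors with}\quad\Big\lceil\frac{N^{\theta_j}}{8J}\Big\rceil\quad\text{stocks each}.
\]
Since $\theta_j+\psi(\theta_j)/\rho_*\le1$, each group has at most $N/J$ stocks for large $N$. The remaining stocks are divided as evenly as possible into at most $J$ further sectors. No sector has more than $N/J+1$ stocks, so \eqref{eq:hom} holds.

The variable $R_i$ is constant on each sector. Across sectors, its values are independent and exponential with mean $\rho_N\to\rho_*$. Fix $\theta<1$. By Lemma~\ref{lem:R}(II), it suffices to show that $R_{(\lceil N^\theta\rceil)}/L\to\psi(\theta)$ in probability.

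Let $0<x<\psi(\theta)$. Choose $\theta'\in(\theta,1)$ with $\psi(\theta')>x$, and choose $j=j(N)$ with $\theta_j\to\theta'$. With probability tending to one, some sector in group $j$ has $R_i\ge xL$. This sector contains more than $N^\theta$ stocks, which gives the lower bound.

Let $x=\psi(\theta)+2\eta$ with $\eta>0$. With probability tending to one, the level $xL$ is reached neither in the $J$ further sectors nor in any group with $\psi(\theta_j)\le x-\eta$. Every other group has $\psi(\theta_j)>\psi(\theta)$. Hence $\theta_j<\theta$ and $\psi(\theta_j)\le\psi(\theta)+\rho_*(\theta-\theta_j)$. The expected number of stocks in such a group with $R_i\ge xL$ is at most
\[
N^{\theta_j+(\psi(\theta_j)-x)/\rho_*+o(1)}\le N^{\theta-2\eta/\rho_*+o(1)},
\]
uniformly in $j$. The sum over $j$ is $o(N^\theta)$, and Markov's inequality gives the upper bound. \qed

\subsection{Proof of Theorem \ref{thm:shape} (III)}
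Here $\delta_N\le\sigma^2/n_1\to0$. By Lemma~\ref{lem:lambda}, $2(\lambda-\gamma)\to\sigma^2+2\beta$. Fix $\theta<1$, put $k=\lceil N^\theta\rceil$ and let
\[
e(\theta)=\max_{s\in\Delta(\theta)}\sum_l\sigma_l\sqrt{s_l}.
\]
By \eqref{eq:square} and Lemma~\ref{lem:gauss}, it suffices to prove that $M(1)_{(k)}/\sqrt{2L}\to e(\theta)$ in probability.

For a stock $i$, put $s_l(i)=\big(B^{(i_1,\dots,i_l)}(1)^+\big)^2/(2L)$. Then
\[
\frac{M_i(1)}{\sqrt{2L}}\le\sum_l\sigma_l\sqrt{s_l(i)},\qquad\Prob\big(s_1(i)+\dots+s_l(i)\ge y\big)\le N^{-y+o(1)}.
\]
Let $\eta>0$. By first moment bounds, two things hold with probability tending to one. All stocks satisfy $s_1(i)+\dots+s_l(i)\le\nu_1+\dots+\nu_l+\eta$ for all $l$. Fewer than $k$ stocks satisfy $s_1(i)+\dots+s_d(i)\ge1-\theta+\eta$. For all other stocks, $s(i)$ satisfies the constraints of $\Delta(\theta)$ up to $\eta$. Letting $\eta\downarrow0$ gives the upper bound.

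For the lower bound, take a maximizer in $\Delta(\theta)$ and multiply it by $1-\eta$. Call the result $s$. It satisfies all upper constraints strictly. Call a node $(i_1,\dots,i_l)$ good if $B^{(i_1,\dots,i_m)}(1)\ge\sqrt{2s_mL}$ for all $m\le l$. Given the number of good nodes at level $l-1$, the number at level $l$ is binomial, and its mean is the former number times $N^{\nu_l-s_l+o(1)}$. By induction and Chebyshev's inequality, the number of good nodes at level $l$ is
\[
N^{(\nu_1-s_1)+\dots+(\nu_l-s_l)+o(1)}
\]
with probability tending to one, because all these exponents are positive. At level $d$ it exceeds $k$. Every good stock has $M_i(1)/\sqrt{2L}\ge\sqrt{1-\eta}\,e(\theta)$. This proves \eqref{eq:grem}.

Finally, the function
\[
\Big(\sum_l\sigma_l\sqrt{s_l}\Big)^2=\sum_{l,m}\sigma_l\sigma_m\sqrt{s_ls_m}
\]
is concave in $s$, and the set $\{(\theta,s):s\in\Delta(\theta)\}$ is convex. Hence $\psi$ is concave. \qed

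\section{Examples}\label{sec:examples}

\subsection{One common factor}
In the model of \cite{CH} with $\beta>\alpha/2$, all $M_i$ coincide. Then $m_k=0$, and the limit curve is $\psi\equiv0$. To leading order the curve is flat. This agrees with the Dirichlet law of the stationary weights \cite{Pal}, and it shows that a single uniform factor cannot produce a power law.

\subsection{Independent stocks and sectors}
For $d=1$, formula \eqref{eq:grem} gives $\psi(\theta)=\rho_*(1-\theta)$. This is the Pareto law with exponent $1+2\beta/\sigma^2$ found in \cite{BM}. By Theorem~\ref{thm:main}, it extends up to the largest stock and is unaffected by the volatility-stabilizing term.

The block structure suggested in \cite{CH} corresponds to $d=2$. There are $N^{\nu}$ sectors of equal size, with sector volatility $\sigma_1>0$ and firm-specific volatility $\sigma_2>0$. Put $\theta_*=1-\nu\sigma^2/\sigma_1^2$. Then
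\[
\psi(\theta)=\frac1{\sigma^2+2\beta}\times
\begin{cases}
\sigma^2(1-\theta),&\theta\ge\theta_*,\\[2pt]
\big(\sigma_1\sqrt\nu+\sigma_2\sqrt{1-\theta-\nu}\big)^2,&\theta<\theta_*.
\end{cases}
\]
If $\nu\ge\sigma_1^2/\sigma^2$, the sectors leave no trace on the curve. If $\nu<\sigma_1^2/\sigma^2$, the curve leaves the Pareto line at rank $N^{\theta_*}$, and it is strictly concave and flatter among the larger stocks.

\subsection{An unstable market}
The last example shows that Theorem~\ref{thm:main} is false without \ref{A3}.

\begin{proposition}\label{prop:fail}
Let $a_i=0$ and $\beta_{ij}=1$. For $i=1,2$, let $\gamma_i=2$ and $X_i(0)=N$, with $M_1,M_2$ independent standard Brownian motions. For $i\ge3$, let $g_i=0$, $M_i=0$ and $X_i(0)=1$. Then \ref{A1} and \ref{A2} hold with $K=3$. With probability tending to one,
\[
\mu_{(2)}(T)\ge\tfrac18\exp\big(-2L^{4/5}\big)\qquad\text{and}\qquad\min_{T\le t\le T+L^3}\mu_{(2)}(t)\le N^{-1/2}.
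\]
\end{proposition}

\begin{proof}
With probability tending to one, $\omega=\sup_{s\le T}(|M_1(s)|+|M_2(s)|)$ is at most $L^{4/5}$. Put
\[
u=e^{-2t}\,\frac{X_1+X_2}N,\qquad w=e^{-2t}\,\frac1N\sum_{i\ge3}X_i,\qquad u^*=\sup_{[0,T]}u\ge2.
\]
Then $\bar X=e^{2t}(u+w)$. We have $\dot w\le u-w$ and $w(0)\le1$, so $w\le u^*$ on $[0,T]$. By \eqref{eq:x},
\[
u^*\le2e^\omega+\frac{4Te^{2\omega}}N\,u^*.
\]
Hence $u^*\le4e^\omega$ for large $N$. Since $X_i(T)\ge Ne^{2T-\omega}$ for $i=1,2$, we get $\mu_i(T)\ge e^{-2\omega}/8$. This is the first claim.

The stocks $i\ge3$ are all equal, so their weights are at most $1/(N-2)$. Suppose that $\mu_{(2)}>N^{-1/2}$ throughout $[T,T+L^3]$. Then $\mu_1,\mu_2>N^{-1/2}$ on this interval, and thus $|\log(X_1/X_2)|\le L/2$. Moreover
\[
\d\log\frac{X_1}{X_2}=\d(M_1-M_2)+\Big(\frac1{N\mu_1}-\frac1{N\mu_2}\Big)\d t,
\]
and the drift is bounded by $N^{-1/2}$. So $M_1-M_2$ oscillates by at most $L+1$ on an interval of length $L^3$. The probability of this tends to zero.
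\end{proof}

Thus $\log\mu_{(2)}$ moves by $(\frac12-o(1))L$ within the time horizon of Theorem~\ref{thm:main}, and no deterministic curve can describe it.

\section{Appendix}

\subsection{Appendix A: Gaussian concentration}
We use the following standard fact, see \cite[Section 4.5]{Bo}. Let $F$ be a measurable functional of a standard multidimensional Brownian motion $B$ on $[0,t]$. Suppose that $|F(B+h)-F(B)|\le\ell\|\dot h\|_{L^2}$ for all $h$ in the Cameron--Martin space. Then $F$ is integrable and $\Prob(|F-\E F|\ge z)\le2e^{-z^2/(2\ell^2)}$.

\begin{lemma}\label{lem:gauss}
Let $F$ be one of the variables $\log Z_p(t)$, $M(t)_{(k)}$, $V(t)_{(k)}$, or the $k$th largest of the numbers $\max_{s\le t}V_i(s)$. Under \ref{A1},
\[
\Prob(|F-\E F|\ge z)\le2e^{-z^2/(2Kt)}.
\]
\end{lemma}

\begin{proof}
Write $M_i=\sigma_i\cdot B$ with vectors $\sigma_i$ satisfying $|\sigma_i|^2=\Gamma_{ii}\le K$. Under a shift of $B$ by $h$, each $M_i(s)$ with $s\le t$ changes by at most $\sqrt{Kt}\,\|\dot h\|_{L^2}$. For every path $\xi$, the variable $G_t$ changes by $\int_0^t\sigma_{\xi_s}\cdot\dot h(s)\d s$, which obeys the same bound. Maxima, order statistics and the map $H\mapsto\log\bE[e^H]$ are $1$-Lipschitz for the supremum norm. So the fact above applies with $\ell=\sqrt{Kt}$.
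\end{proof}

\subsection{Appendix B: Square-root processes}

\begin{lemma}\label{lem:sqrt}
Let $x=\hat x+m$ be a non-negative continuous semimartingale on $[t_0,\infty)$, with respect to a filtration $(\cH_t)$. Assume that $\hat x$ is continuous and non-decreasing, that $m$ is a local martingale with $m(t_0)=0$, that $x(t_0)>0$, and that
\[
\d[m]\le\kappa\,x\d\hat x.
\]
Then $x$ never vanishes. For every $\cH_{t_0}$-measurable $\Lambda>0$ and every $z\ge0$,
\begin{enumerate}[label=\normalfont(\Roman*)]
\item $\Prob\big(\hat x(t)\le\Lambda\text{ and }x(t)\ge2z\Lambda\text{ for some }t\ \big|\ \cH_{t_0}\big)\le2e^{1-z}$;
\item $\Prob\big(\hat x(t)\ge\Lambda\text{ and }x(t)\le qe^{-z}\Lambda\text{ for some }t\ \big|\ \cH_{t_0}\big)\le e^{-qz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Let $\phi=1/(\Lambda+\hat x)$ and $U=\Lambda\phi\,e^{\phi x}$. Then
\[
\d\log U=\phi\d m-\phi^2x\d\hat x.
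\]
Since $\kappa\le2$, the process $U$ is a positive local supermartingale. We have $U(t_0)\le e$, because $x(t_0)=\hat x(t_0)$. On the event in (I), $U$ reaches $e^z/2$. The maximal inequality gives the claim.

(II) Let $U=x+q(\Lambda-\hat x)^+$. Then $U(t_0)\ge q\Lambda$ and
\[
\d U=\d m+\big(1-q\one_{\{\hat x<\Lambda\}}\big)\d\hat x.
\]
As long as $U>0$, the finite variation part of $\d(U^{-q})$ is at most
\[
qU^{-q-1}\Big(-(1-q)+\frac{\kappa(1+q)}2\,\frac xU\Big)\d\hat x.
\]
This is non-positive by \eqref{eq:q}. Stop at the first time $U$ reaches $qe^{-z}\Lambda$. Optional stopping shows that this time is finite with conditional probability at most $e^{-qz}$. Since $U=x$ whenever $\hat x\ge\Lambda$, this proves (II). Taking $\Lambda=x(t_0)$ and letting $z\to\infty$ shows that $x$ never vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G.~Baker and C.~Smyth. Traveling waves in equity markets with rank-based entry and exit. arXiv:2608.27156, 2026.

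\bibitem{BFK} A.~D. Banner, R.~Fernholz, and I.~Karatzas. Atlas models of equity markets. \emph{Ann. Appl. Probab.}, 15:2296--2330, 2005.

\bibitem{Be} M.~Bernard. Fluctuations and multifractality in stochastic models of interface growth and population dynamics. arXiv:2609.34468, 2026.

\bibitem{Bo} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{BM} J.-P. Bouchaud and M.~M\'ezard. Wealth condensation in a simple model of economy. \emph{Physica A}, 282:536--545, 2000.

\bibitem{CCP} D.~Capocaccia, M.~Cassandro, and P.~Picco. On the existence of thermodynamics for the generalized random energy model. \emph{J. Stat. Phys.}, 46:493--505, 1987.

\bibitem{CM} R.~A. Carmona and S.~A. Molchanov. Parabolic Anderson problem and intermittency. \emph{Mem. Amer. Math. Soc.}, 108(518), 1994.

\bibitem{Ch} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

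\bibitem{CP} S.~Chatterjee and S.~Pal. A phase transition behavior for Brownian motions interacting through their ranks. \emph{Probab. Theory Related Fields}, 147:123--159, 2010.

\bibitem{C19} C.~Cuchiero. Polynomial processes in stochastic portfolio theory. \emph{Stochastic Process. Appl.}, 129:1829--1872, 2019.

\bibitem{CH} C.~Cuchiero and F.~Huber. Polynomial interacting particle systems and non-linear SPDEs for market capitalization curves. arXiv:2404.10744, 2024.

\bibitem{De} B.~Derrida. A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.}, 46:L401--L407, 1985.

\bibitem{DEZ} J.~Ding, R.~Eldan, and A.~Zhai. On multiple peaks and moderate deviations for the supremum of a Gaussian field. \emph{Ann. Probab.}, 43:3468--3493, 2015.

\bibitem{Du} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}, 1990:39--79, 1990.

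\bibitem{F02} E.~R. Fernholz. \emph{Stochastic Portfolio Theory}. Springer, 2002.

\bibitem{FK} R.~Fernholz and I.~Karatzas. Relative arbitrage in volatility-stabilized markets. \emph{Ann. Finance}, 1:149--177, 2005.

\bibitem{FL} D.~Filipovi\'c and M.~Larsson. Polynomial diffusions and applications in finance. \emph{Finance Stoch.}, 20:931--972, 2016.

\bibitem{Ga} X.~Gabaix. Zipf's law for cities: an explanation. \emph{Quart. J. Econ.}, 114:739--767, 1999.

\bibitem{GDB} T.~Gueudr\'e, A.~Dobrinevski, and J.-P. Bouchaud. Explore or exploit? A generic model and an exactly solvable case. \emph{Phys. Rev. Lett.}, 112:050602, 2014.

\bibitem{JR} B.~Jourdain and J.~Reygner. Capital distribution and portfolio performance in the mean-field Atlas model. \emph{Ann. Finance}, 11:151--198, 2015.

\bibitem{KS} P.~Kolli and M.~Shkolnikov. Large rank-based models with common noise. \emph{SIAM J. Math. Anal.}, 51:1007--1016, 2019.

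\bibitem{MO} J.~Moriarty and N.~O'Connell. On the free energy of a directed polymer in a Brownian environment. \emph{Markov Process. Related Fields}, 13:251--266, 2007.

\bibitem{Pal} S.~Pal. Analysis of market weights under volatility-stabilized market models. \emph{Ann. Appl. Probab.}, 21:1180--1213, 2011.

\bibitem{Sh} M.~Shkolnikov. Large volatility-stabilized markets. \emph{Stochastic Process. Appl.}, 123:212--228, 2013.

\end{thebibliography}

\end{document}
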